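# A rising sun proof of the Harnack inequality for isotropic unimodal Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grzywny proved the scale invariant Harnack inequality and Hölder regularity for isotropic unimodal Lévy processes in dimension $d\ge3$, assuming a weak lower scaling condition on the characteristic exponent. We give a short proof that works in every dimension. It uses no Green function, capacity, Krylov–Safonov estimate or iteration over scales. The main step is to choose the radius in the mean value property as in F. Riesz's rising sun lemma. The same step improves the Hölder estimate to a Lipschitz estimate with the best possible constant, without any scaling assumption.

## 1. Introduction

### Setting and results

Let $X$ be a non-constant Lévy process in $\mathbb R^d$, $d\ge 1$, with $X_0=0$. We assume throughout that $X$ is *isotropic unimodal*: for each $t>0$, the law of $X_t$ has on $\mathbb R^d\setminus\{0\}$ a density $p_t(|z|)$ with $p_t$ non-increasing. A Gaussian component is allowed. The law of $X$ is invariant under orthogonal maps, and
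$$E e^{i\xi\cdot X_t}=e^{-t\psi(|\xi|)}$$
with $\psi\ge0$. The *weak lower scaling condition*, with parameters $\beta>0$, $\theta\ge0$ and $c\in(0,1]$, says that $\psi>0$ on $(0,\infty)$ and
$$\psi(\lambda u)\ge c\lambda^\beta\psi(u)\qquad(\lambda\ge1,\ u\ge\theta).\tag{WLSC}$$

Write $B(x,r)$ for an open ball and $B_r=B(0,r)$. Let $v_d=|B_1|$ be the volume of the unit ball, with $v_0=1$. The exit time $\tau_s=\inf\{t>0:|X_t|\ge s\}$ is almost surely finite, and we denote the law of $X_{\tau_s}$ by $\omega_s$.

A Borel function $h:\mathbb R^d\to\mathbb R$, non-negative or bounded, is *harmonic* in an open set $D$ if $h(x)=Eh(x+X_\tau)$ whenever $\tau$ is the exit time of $x+X$ from a bounded open set $U$ with $x\in U$ and $\overline U\subset D$. We use this only for centred balls:
$$h(x)=\int h(x+z)\,\omega_s(dz)\qquad\text{if }\overline{B(x,s)}\subset D.\tag{1}$$

**Theorem A.** *Let $d\ge1$ and assume (WLSC). For every $R>0$ there is a constant $C$, depending only on $d,\beta,c$ and the product $\theta R$, such that*
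$$\sup_{B_{r/2}}h\le C\inf_{B_{r/2}}h$$
*whenever $0<r\le R$ and $h$ is non-negative on $\mathbb R^d$ and harmonic in $B_r$. In particular, if $\theta=0$, one constant works for all $r>0$.*

**Theorem B.** *Let $d\ge1$, with no scaling condition assumed. If $h$ is bounded on $\mathbb R^d$ and harmonic in $B(x,r)\cup B(y,r)$, then*
$$|h(x)-h(y)|\le\frac{2v_{d-1}}{v_d}\,\|h\|_\infty\,\frac{|x-y|}{r}.\tag{2}$$
*In particular, if $h$ is bounded and harmonic in $B_r$, then*
$$|h(x)-h(y)|\le\frac{4v_{d-1}}{v_d}\,\|h\|_\infty\,\frac{|x-y|}{r}\qquad(x,y\in B_{r/2}).$$

### Previous work

For $d\ge3$, Theorem A is Theorem 1 of Grzywny [4]. Theorem 2 of [4] is the second estimate of Theorem B with an unspecified constant and Hölder exponent, under (WLSC), for $d\ge3$ and $r\le R$. Dimensions $1$ and $2$ are treated there under additional assumptions, for example for subordinate Brownian motions.

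Grzywny's proof starts with two-sided estimates of the potential measure, the capacity of balls and the Green function. Watanabe's isoperimetric inequality for capacity then gives a Krylov–Safonov hitting estimate. The two theorems follow by the iteration arguments of Bass and Levin [1], and a further argument removes a boundedness assumption from the Harnack inequality. Hansen and Netuka [6, 7] put this scheme in a general axiomatic form, with hitting estimates, or Green function and capacity estimates, as hypotheses. Those still have to be proved for the processes considered here. I know of no simpler earlier route to the full theorem.

There are several related results under different hypotheses.

* Grzywny and Kwaśnicki [5, Theorem 1.5] prove a supremum estimate for all isotropic unimodal processes, in terms of the integral of $h$ over the entire exterior of a ball. They obtain a scale invariant Harnack inequality when there is no Gaussian part and the Lévy density satisfies a scaling condition. They also bound derivatives of bounded harmonic functions when the Lévy density is sufficiently smooth [5, Theorem 1.7].
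* Kulczycki and Ryznar [10] prove pointwise gradient estimates for non-negative harmonic functions, assuming the Harnack inequality and regularity of the Lévy density.
* Kim and Mimica [9] and Malmquist [11] prove Harnack inequalities for classes that include processes violating (WLSC). They impose regularity on the Lévy density, so their results do not contain Theorem A. Without further hypotheses, the Harnack inequality can fail for isotropic unimodal processes [5, 11, 12].

### What is new

The main contribution is the proof. An elementary one-variable argument, Lemma 2, replaces both the potential theory and the iterations. For every isotropic unimodal process, it bounds $h(0)$ above and below by integrals of $h$ over balls (Proposition 3). The scaling condition enters only once, to show that the process leaves a ball with moderate overshoot with probability at least $1/2$.

The conclusions are also stronger than Theorems 1 and 2 of [4]. The dimension is unrestricted, and the regularity estimate has exponent $1$, an optimal constant and no scaling hypothesis. To my knowledge these statements have not appeared in this generality. The non-isotropic variants in Section 4 of [4] are not considered here.

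The closest earlier idea is that of [5], where the measures $\omega_s$ are averaged over $s$ to construct a bounded mean value kernel. Lemma 2 can be viewed as a dual form of that construction: it selects one radius for each function, so no kernel has to be built. The selection is the last-crossing argument of Riesz [14].

### Standard facts used

Let $\nu$ be the Lévy measure of $X$. Apart from real analysis, we use three facts that hold for all symmetric Lévy processes.

**(F1)** If $f$ is bounded, continuous and zero near the origin, then $t^{-1}Ef(X_t)\to\int f\,d\nu$ as $t\downarrow0$ [15, Corollary 8.9].

**(F2)** For Borel sets $A\subset\{|z|>s\}$,
$$\omega_s(A)=E\int_0^{\tau_s}\nu(A-X_t)\,dt .$$
This is the Ikeda–Watanabe formula [8]. It is the compensation formula [2, Section O.5] applied to jumps that land in $A$ at a time $t\le\tau_s$.

**(F3)** For every bounded stopping time $T$ and every $\xi\in\mathbb R^d$,
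$$1-E\cos(\xi\cdot X_T)=\psi(|\xi|)\,E\int_0^T\cos(\xi\cdot X_t)\,dt .$$
This is optional stopping for the martingale $\cos(\xi\cdot X_t)+\psi(|\xi|)\int_0^t\cos(\xi\cdot X_u)\,du$.

## 2. Choosing the radius

If $s\le r$ and $|X_{\tau_s}|\ge r$, then $\tau_s=\tau_r$. Hence
$$\omega_s(A)\le\omega_r(A)\qquad\text{for }s\le r\text{ and Borel }A\subset B_r^c.\tag{3}$$
Let $\sigma_s$ be surface measure on $\partial B_s$, or counting measure on $\{-s,s\}$ if $d=1$.

**Lemma 1.** *For each $s>0$ there are $a_s\ge0$ and a non-increasing function $k_s\ge 0$ on $(s,\infty)$ such that*
$$\omega_s(dz)=a_s\,\sigma_s(dz)+k_s(|z|)\mathbf 1_{\{|z|>s\}}\,dz .$$

*Proof.* First, $\nu(dz)=j(|z|)\,dz$ with $j$ non-increasing. This is the easy direction of a result of Watanabe [17], and we recall the argument. For $\rho>0$,
$$t^{-1}p_t(\rho)\,|B_\rho\setminus B_{\rho/2}|\le t^{-1}P(|X_t|\ge\rho/2),$$
and the right side stays bounded as $t\downarrow0$ by (F1). By Helly's selection theorem, $t^{-1}p_t$ converges pointwise to a non-increasing function $j$ along some sequence $t\downarrow0$. Bounded convergence on compact subsets of $\mathbb R^d\setminus\{0\}$, together with (F1), identifies $j(|z|)\,dz$ with $\nu$.

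The measure $\omega_s$ is carried by $\{|z|\ge s\}$. By isotropy, its restriction to $\partial B_s$ is a multiple of $\sigma_s$. By (F2), on $\{|z|>s\}$ it has the density
$$z\longmapsto E\int_0^{\tau_s}j(|z-X_t|)\,dt,$$
which is radial by isotropy. If $|e|=1$ and $|y|<s$, then $|\rho e-y|$ increases with $\rho\in(s,\infty)$. Since $|X_t|<s$ for $t<\tau_s$, the density is non-increasing in $|z|$. ∎

Thus $\omega_s$ is a mixture of the uniform distributions on the sphere $\partial B_s$ and on the annuli $\{s<|z|<b\}$. The next lemma finds a radius $s$ for which all these averages of a given function are non-negative.

**Lemma 2.** *Let $g:\mathbb R^d\to\mathbb R$ be Borel, locally integrable and bounded above, and let $r>0$. If*
$$\inf_{b\ge r}\int_{B_b}g(z)\,dz>0,$$
*then $\int g\,d\omega_s\ge0$ for some $s\in(0,r)$.*

*Proof.* Put $F(b)=\int_{B_b}g(z)\,dz$, with $F(0)=0$. By polar coordinates, $F$ is locally absolutely continuous, and $F'(s)=\int g\,d\sigma_s$ for all $s>0$ outside a null set $\mathcal N$. Absolutely continuous functions map null sets to null sets, so we can choose a level
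$$0<\ell<\inf_{b\ge r}F(b),\qquad \ell\notin F(\mathcal N).$$
Let $s$ be the largest solution of $F(s)=\ell$. Then $0<s<r$, $s\notin\mathcal N$, and $F(b)>F(s)$ for every $b>s$. Therefore
$$\int g\,d\sigma_s=F'(s)\ge0,\qquad \int_{\{s<|z|<b\}}g(z)\,dz=F(b)-F(s)>0\quad(b>s).$$
For $u>0$, the set $A_u=\{z:|z|>s,\ k_s(|z|)>u\}$ has finite volume. Since $k_s$ is non-increasing, $A_u$ is empty or, up to a null set, one of these annuli. Hence
$$\int g\,d\omega_s=a_s\int g\,d\sigma_s+\int_0^\infty\!\!\int_{A_u}g(z)\,dz\,du\ge0 .$$
Fubini's theorem applies because $g$ is bounded above and $\omega_s$ is finite. ∎

## 3. Two mean value inequalities

No scaling condition is used in this section.

**Proposition 3.** *Let $h$ be non-negative on $\mathbb R^d$.*

*(a) If $h$ is harmonic in $B_r$ and $L\ge r$, then*
$$h(0)\ge\frac{\omega_r(B_L)}{|B_L|}\int_{B_r}h(z)\,dz .$$

*(b) If $h$ is harmonic in $B_{2r}$, then*
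$$h(0)\le\frac{1+2^d}{|B_r|}\int_{B_{2r}}h(z)\,dz .$$

*Proof.* (a) We may assume $\int_{B_r}h>0$. For $n\ge1$, let $f=\min(h,n)\mathbf 1_{B_r}$ and take $0<m<|B_L|^{-1}\int f$. The function
$$g=f-m\mathbf 1_{B_L}$$
satisfies $\int_{B_b}g\ge\int f-m|B_L|>0$ for all $b\ge r$. With $s<r$ given by Lemma 2, formula (1) yields
$$h(0)=\int h\,d\omega_s\ge\int f\,d\omega_s\ge m\,\omega_s(B_L)\ge m\,\omega_r(B_L).$$
The last step is (3) with $A=B_L^c$. Let $m\uparrow|B_L|^{-1}\int f$, and then let $n\to\infty$.

(b) We may assume $\int_{B_{2r}}h<\infty$. Take $m>|B_r|^{-1}\int_{B_{2r}}h$. The function
$$g=m\mathbf 1_{B_r}-h\mathbf 1_{B_{2r}}$$
satisfies $\int_{B_b}g\ge m|B_r|-\int_{B_{2r}}h>0$ for all $b\ge r$. Lemma 2 gives $s<r$ with $\int_{B_{2r}}h\,d\omega_s\le m$. By (1), (3) and Lemma 1,
$$h(0)\le m+\int_{B_{2r}^c}h\,d\omega_s\le m+\int_{B_{2r}^c}h(z)k_r(|z|)\,dz .\tag{4}$$

Fix $z$ with $|z|\ge2r$. Every $y\in B_r$ satisfies $|z-y|>r$. The ball of radius $r/2$ centred at $rz/(2|z|)$ lies in $B_r$, and its points satisfy $|z-y|\le|z|$. Since $k_r$ is non-increasing,
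$$k_r(|z|)\le\frac{2^d}{|B_r|}\int_{B_r}k_r(|z-y|)\,dy .\tag{5}$$
For $y\in B_r$ we have $\overline{B(y,r)}\subset B_{2r}$, so (1) gives
$$\int_{B_{2r}^c}h(z)k_r(|z-y|)\,dz\le h(y).$$
Inserting (5) in (4) and interchanging the integrals, we obtain
$$h(0)\le m+\frac{2^d}{|B_r|}\int_{B_r}h(y)\,dy .$$
Let $m\downarrow|B_r|^{-1}\int_{B_{2r}}h$. ∎

Inequalities of the form (5), for the Lévy density in place of $k_r$, are a standard device; see [3] and [4, Section 3.3].

## 4. Proof of Theorem A

It remains to bound the factor $\omega_r(B_L)$ from below. Estimates of this kind go back to Pruitt [13]; see also [16] and [4, Section 2]. We give a direct proof by the classical method of averaging a characteristic function. Set
$$\varepsilon=(c/16)^{1/\beta}<1,\qquad K=8d/\varepsilon .$$

**Lemma 4.** *Assume (WLSC). If $r>0$ and $2\theta r\le\varepsilon$, then $\omega_r(B_{Kr})\ge1/2$.*

*Proof.* Apply (F3) with $T=\min(\tau_r,n)$. If $|\xi|=1/r$, the integrand is at least $\cos1>1/2$, and the left side is at most $2$. Thus $ET\le4/\psi(1/r)$. Now apply (F3) with an arbitrary $\xi$, bound the integrand by $1$, and let $n\to\infty$. With $Z=X_{\tau_r}$, this gives
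$$1-E\cos(\xi\cdot Z)\le\frac{4\psi(|\xi|)}{\psi(1/r)} .\tag{6}$$

Let $Q=[a,2a]^d$, where $a=\varepsilon/(2r\sqrt d)$. For $\xi\in Q$ we have
$$\theta\le\frac{\varepsilon}{2r}\le|\xi|\le\frac\varepsilon r,$$
so (WLSC) gives $\psi(1/r)\ge c\varepsilon^{-\beta}\psi(|\xi|)=16\psi(|\xi|)$. By (6), the function
$$\Phi(z)=\frac1{|Q|}\int_Q\cos(\xi\cdot z)\,d\xi$$
satisfies $E\Phi(Z)\ge3/4$.

Clearly $\Phi\le1$. For $z\ne0$, choose $i$ with $|z_i|\ge|z|/\sqrt d$ and integrate first in $\xi_i$. This gives
$$\Phi(z)\le\frac2{a|z_i|}\le\frac{Kr}{2|z|}.$$
So $\Phi\le1/2$ outside $B_{Kr}$, and
$$\tfrac34\le E\Phi(Z)\le1-\tfrac12P(|Z|\ge Kr).$$
Hence $P(|Z|\ge Kr)\le1/2$. ∎

*Proof of Theorem A.* Let $N=\lceil6\max(1,\theta R/\varepsilon)\rceil$ and $\rho=r/N$. Then $3\rho\le r/2$, and Lemma 4 applies at radius $3\rho$.

Let $x,y\in B_{r/2}$ with $|x-y|\le\rho$, so that $B(x,2\rho)\subset B(y,3\rho)\subset B_r$. Apply Proposition 3(b) to $h(x+\cdot)$ with radius $\rho$. Apply Proposition 3(a) to $h(y+\cdot)$ with radius $3\rho$ and $L=3K\rho$. Together they give
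$$h(x)\le\frac{1+2^d}{|B_\rho|}\int_{B(y,3\rho)}h(z)\,dz\le2(1+2^d)(3K)^d\,h(y).$$
The segment joining any two points of $B_{r/2}$ lies in $B_{r/2}$ and splits into $N$ pieces of length at most $\rho$. The theorem follows with
$$C=\bigl(2(1+2^d)(3K)^d\bigr)^N .$$
If $\theta=0$, then $N=6$ for every $R$. ∎

## 5. Proof of Theorem B

Let $M$ denote the right side of (2), and put $u(z)=h(x+z)-h(y+z)$. We may assume $x\ne y$.

Each line parallel to $x-y$ meets the symmetric difference $B(x,b)\,\triangle\,B(y,b)$ in a set of length at most $2|x-y|$. The lines that meet these balls have a cross-section of measure $v_{d-1}b^{d-1}$. Hence, for $b\ge r$,
$$\int_{B_b}u(z)\,dz\le\|h\|_\infty\,|B(x,b)\,\triangle\,B(y,b)|\le2v_{d-1}b^{d-1}\|h\|_\infty|x-y|\le M|B_b| .$$
For $m>M$, the bounded function $g=m-u$ therefore satisfies $\int_{B_b}g\ge(m-M)|B_r|>0$ for all $b\ge r$. With $s<r$ given by Lemma 2, formula (1) at $x$ and at $y$ yields
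$$h(x)-h(y)=\int u\,d\omega_s\le m .$$
Letting $m\downarrow M$ and exchanging $x$ and $y$ proves (2). The second assertion is (2) with $r/2$ in place of $r$. ∎

**Sharpness.** The constant in (2) cannot be lowered over the class of isotropic unimodal processes. Take Brownian motion, and let $h$ be the Poisson integral in $B_1$ of the boundary function $\operatorname{sgn}\zeta_1$, extended by zero outside $B_1$. Then $\|h\|_\infty\le1$. Differentiating the Poisson kernel $(1-|x|^2)/(d\,v_d\,|x-\zeta|^d)$ at $x=0$ gives
$$\partial_1h(0)=\frac1{v_d}\int|\zeta_1|\,\sigma_1(d\zeta)=\frac{2v_{d-1}}{v_d}.$$
Now take $x=0$, $y=te_1$ and $r=1-t$ in (2), and let $t\downarrow0$.
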